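\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\A{\mathcal{A}}
\newcommand\LL{\mathcal{L}}

\begin{document}

\title[A converse of Widom's theorem]{A converse of Widom's theorem for discrete Pfaffian ensembles related to Askey-Wilson polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the band matrices that preserve, up to bounded rank, the polynomials of degree less than $n$ on an arbitrary large set of nodes. A single value of $n$ forces an elliptic lattice, possibly degenerate, and coefficients of hypergeometric type. This determines the discrete orthogonal and symplectic ensembles whose kernels differ from a Christoffel-Darboux kernel by bounded rank. We show that rank one persists at the elliptic level, and that two distant values of $n$ force the Askey-Wilson lattice. We also give the skew-orthogonal polynomials and the Gram Pfaffian of the general Askey-Wilson weight.
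\end{abstract}

\maketitle

\section{Introduction}

Fix distinct complex numbers $x_1,\dots,x_N$, called \emph{nodes}. For $n\le N$, let $P_n$ be the space of polynomials of degree less than $n$, viewed as a subspace of $\C^N$ by evaluation at the nodes. An $N\times N$ matrix $L$ has \emph{bandwidth} $b$ if $L_{kl}=0$ for $|k-l|>b$. Its \emph{defect} at $n$ is
\[
\delta_n(L)=\dim(P_n+LP_n)-n .
\]
We use the notation $(a_1,\dots,a_r;q)_n$ of \cite{GR}. For $0<|p|<1$ we put
\[
\theta(z)=(z,p/z;p)_\infty,\quad
\theta(a_1,\dots,a_r)=\theta(a_1)\cdots\theta(a_r),\quad
\theta(az^{\pm})=\theta(az,a/z).
\]

A \emph{correspondence} is a squarefree polynomial $\Psi(x,y)$ with no nonconstant factor in only one variable. Its \emph{curve} is the normalization, possibly disconnected, of the closure of $\Psi=0$ in $\mathbb P^1\times\mathbb P^1$. We write $X$ and $Y$ for the divisors of poles of $x$ and $y$ on this curve.

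A \emph{biquadratic} is a symmetric correspondence $\Phi$ of degree two in each variable. A sequence with $\Phi(s_k,s_{k+1})=0$ and $s_{k+1}\ne s_{k-1}$ is an \emph{elliptic lattice} \cite{Magnus,SZ}. The linear, quadratic and Askey-Wilson lattices are degenerate cases. We call $\Psi$ \emph{of lattice type} if there are a nonconstant rational function $\varphi$ and a biquadratic $\Phi$ with the following property: for each root $u$ of $\Psi(t,y)$ in an algebraic closure of $\C(t)$, there is a chain
\[
\varphi(t)=s_0,\ s_1,\ \dots,\ s_j=\varphi(u),\qquad j\ge0,\quad \Phi(s_i,s_{i+1})=0 .
\]

Row $k$ of $L$ is \emph{exact} for $\Psi$ if $\Psi(x_k,y)$ has $\deg_y\Psi$ distinct roots and these are precisely the nodes $x_l$ with $L_{kl}\neq0$. Let $\alpha$ be a meromorphic function on the curve. An exact row is \emph{described by} $(\Psi,\alpha)$ if $L_{kl}=\alpha(x_k,x_l)$ for all these $l$.

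The following theorem is the basis of the paper. It makes no assumption on the nodes or on the entries inside the band.

\begin{theorem}\label{main}
For $b\ge1$ and $r\ge0$ there are constants $K$ and $M$ with the following property. Let $L$ have bandwidth $b$, and suppose that $\delta_n(L)\le r$ for one $n$ with $M\le n\le N-M$. Then all but at most $K$ rows of $L$ are described by a pair $(\Psi,\alpha)$, where $\Psi$ is a correspondence of lattice type, of degree at most $2b+1$ in each variable, and
\begin{equation}\label{pearson}
\dv\alpha\ \ge\ (n-1)(Y-X)-R
\end{equation}
for an effective divisor $R$ of degree at most $K$.

Conversely, if all but $m$ rows of a matrix $L$ are described by a pair $(\Psi,\alpha)$ satisfying \eqref{pearson}, then $\delta_n(L)\le m+\deg R$.
\end{theorem}

Exceptional rows cannot be avoided, since changing a row changes the defect by at most one. Leonard's theorem \cite{Leonard,Terwilliger} and the Bochner theorem of Vinet and Zhedanov \cite{VZ} also recover the lattice from an operator, but they concern tridiagonal operators with defect zero in every degree. Spiridonov and Zhedanov \cite{SZ} obtained elliptic lattices from a divided difference operator acting on a full flag of rational functions.

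Our motivation comes from the paper of Guo, Ishikawa, Tagawa and Zeng \cite{GITZ}, where a Pfaffian of Mehta-Wang type is deduced from the Gram determinant of the Askey-Wilson polynomials. It is natural to ask for which weights a skew-symmetric form is governed in this way by ordinary orthogonal polynomials. Random matrix theory gives the question a precise form.

Let $x_1<\dots<x_N$, let $n$ and $N$ be even, and let $u_k,v_k,w_k$ be positive numbers with $u_ku_{k+1}v_k=w_kw_{k+1}$. For $J=\{k_1<\dots<k_n\}$, put $\Delta_J=\prod_{i<j}(x_{k_j}-x_{k_i})$. We consider three ensembles, in which the probability of $J$ is proportional to
\begin{itemize}
\item $\Delta_J^2\prod_iw_{k_i}$ (\emph{unitary});
\item $\Delta_J\prod_iv_{k_{2i-1}}$, subject to $k_{2i}=k_{2i-1}+1$ (\emph{symplectic});
\item $\Delta_J\prod_iu_{k_i}$, subject to $k_i\equiv i\pmod 2$ (\emph{orthogonal}).
\end{itemize}
For $x_k=k$ the last two are the ensembles of Borodin and Strahov \cite{BS}. Put
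\[
\langle f,g\rangle=\sum_kw_kf_kg_k,\qquad
(\A f)_k=\frac{v_kf_{k+1}-v_{k-1}f_{k-1}}{w_k}\qquad(v_0=v_N=0).
\]
The \emph{kernels} $\Pi_n$, $S^{(4)}_n$, $S^{(1)}_n$ of the three ensembles are the projections along $P_n^\perp$ onto $P_n$, $\A P_n$, $\A^{-1}P_n$, respectively (see Section 3). Thus $\Pi_n$ is the Christoffel-Darboux kernel.

On the real line, Widom \cite{Widom} proved that the analogous differences $S^{(\beta)}_n-\Pi_n$ have bounded rank when the weight has a rational logarithmic derivative. The rank is one for the classical weights \cite{AFNM}. Discrete versions are known for the linear lattice \cite{BS} and for classical weights on the linear and exponential lattices \cite{FL,FLSY}. These are sufficient conditions on a prescribed lattice. Theorem \ref{main} gives a condition that is also necessary, on arbitrary nodes.

\begin{cor}\label{widom}
Suppose that $S^{(4)}_n-\Pi_n$ or $S^{(1)}_n-\Pi_n$ has rank at most $r$, where $n$ and $N-n$ are sufficiently large in terms of $r$. Then there are a biquadratic $\Phi$ and a function $\alpha$ on its curve, satisfying \eqref{pearson} with $\deg R\le K=K(r)$, such that for all but at most $K$ indices $k$
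\begin{equation}\label{weights}
\Phi(x_k,x_{k\pm1})=0,\qquad
\frac{v_k}{w_k}=\alpha(x_k,x_{k+1}),\qquad
\frac{v_{k-1}}{w_k}=-\alpha(x_k,x_{k-1}).
\end{equation}
Conversely, these conditions imply that both ranks are at most $2K$.

If $\Phi=0$ is smooth in $\mathbb P^1\times\mathbb P^1$, then between the exceptional indices $x_k=x(z_k)$ with $z_{k+1}=qz_k$, where
\begin{equation}\label{thetaform}
x(z)=c\,\frac{\theta(\xi z^\pm)}{\vartheta(z)},\qquad
\alpha(z)=c'\Bigl(\frac{\vartheta(qz)}{\vartheta(z)}\Bigr)^{n-1}
\prod_{j=1}^{m}\frac{\theta(t_jz)}{\theta(t'_jz)} .
\end{equation}
Here $\vartheta(z)=\theta(\eta z^\pm)$, $m\le K$ and $\prod_jt'_j/t_j=q^{2n-2}$.
\end{cor}

In the smooth case the weights are therefore elliptic hypergeometric terms. This case does occur, even with rank at most one (Theorem \ref{elliptic}), but its parameters are tied to $n$. If the weights are to serve for two distant values of $n$, the lattice degenerates.

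\begin{cor}\label{two}
Suppose that the rank is at most $r$ at $n$ and at $n'$, where $n$, $n'-n$ and $N-n'$ are sufficiently large in terms of $r$. Then there are constants $\beta,\gamma$ such that
\[
x_{k-1}+x_{k+1}=\beta x_k+\gamma
\]
for all but at most $K$ indices $k$, and $\alpha$ has at most $K$ poles. Moreover, the rank is then at most $2K$ for every even number of particles.
\end{cor}

Theorem \ref{main} is proved in Section 2. Section 3 contains the proofs of the two corollaries and the elliptic example. In Section 4 we give explicit kernels for the Askey scheme and evaluate a four-parameter Askey-Wilson Pfaffian, which contains the Pfaffian of \cite{ITZ,GITZ}.

\section{Proof of Theorem \ref{main}}

We begin with the converse. For $f\in P_n$, \eqref{pearson} gives $\dv(\alpha f(y))\ge-(n-1)X-R$. After at most $\deg R$ linear conditions on $f$, we have $\dv(\alpha f(y))\ge-(n-1)X$. The rational function
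\[
g(x)=\sum_{y:\,\Psi(x,y)=0}\alpha(x,y)f(y)
\]
then has no finite pole and is $O(x^{n-1})$ at infinity, so $g\in P_n$. The vectors $Lf$ and $g$ agree in every described row, and $m$ further linear conditions make them equal. Hence $\delta_n(L)\le m+\deg R$.

In the rest of this section, \emph{bounded} means bounded in terms of $b$ and $r$, and \emph{almost all} means all but a bounded number. We assume that $n$ and $N-n$ are large compared with the finitely many bounds that occur. Put
\[
U_j=\{f\in P_{n-j}:\ L(x^if)\in P_n\ \text{ for }0\le i\le j\}.
\]
Since $\delta_n(L)\le r$, this space has codimension at most $(j+1)r$ in $P_{n-j}$.

\begin{lemma}\label{divide}
Let $\Psi$ have degree $e$ in $x$ and $\rho\ge1$ in $y$, and let $W$ have degree at most $i$ in $x$ and $j$ in $y$. Suppose that for more than $i+ej$ numbers $\xi$, the polynomial $\Psi(\xi,y)$ has $\rho$ distinct roots, all of which are roots of $W(\xi,y)$. Then $\Psi$ divides $W$ in $\C(x)[y]$.
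\end{lemma}

\begin{proof}
Let $A(x)$ be the coefficient of $y^\rho$ in $\Psi$. The remainder of $A^jW$ modulo $\Psi$ is a polynomial of degree less than $\rho$ in $y$ and at most $i+ej$ in $x$. It vanishes identically at each $x=\xi$, so it is zero.
\end{proof}

To find $\Psi$, we regard each row of $L$ as a finitely supported measure. Its support is the zero set of its last orthogonal polynomial, which is a Gram determinant of the moments. This is the classical method of Prony.

\begin{lemma}\label{support}
If $2n\le N$, there is a correspondence $\Psi$ of bounded degree, with $\deg_y\Psi\le2b+1$, for which almost all rows of $L$ are exact.
\end{lemma}

\begin{proof}
Put $B=2b+1$ and $s=n-2B(r+1)$. Let $I\subset\{1,\dots,N\}$ be an interval of length $N-s$, and let $\pi=\prod_{l\notin I}(x-x_l)$. The codimension bound gives $h\neq0$ of degree at most $2Br$ such that $f=\pi h\in U_{2B-1}$.

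For $0\le j<2B$, the polynomial $L(x^jf)\in P_n$ vanishes at every $x_k$ for which $k$ is at distance more than $b$ from $I$. Let $\pi_0$ be the monic polynomial with these zeros. Its degree is at least $s-2b$, so $L(x^jf)=\pi_0g_j$ with $g_j$ of bounded degree.

Call $k$ \emph{good} if $f(x_l)\neq0$ whenever $|l-k|\le b$. Good indices lie in $I$, and almost all indices of $I$ are good. For good $k$,
\[
g_j(x_k)=\sum_lc_{kl}\,x_l^j,\qquad c_{kl}=\frac{L_{kl}f(x_l)}{\pi_0(x_k)},
\]
and $c_{kl}\ne0$ if and only if $L_{kl}\ne0$. Let $\rho\le B$ be the largest number of nonzero entries in a good row, and put
\[
G(x,y)=\begin{vmatrix}
g_0&g_1&\cdots&g_\rho\\
\vdots&\vdots&&\vdots\\
g_{\rho-1}&g_\rho&\cdots&g_{2\rho-1}\\
1&y&\cdots&y^\rho
\end{vmatrix}.
\]
If a good row $k$ has $\rho$ nonzero entries, then
\[
G(x_k,y)=\prod_lc_{kl}\prod_{l<l'}(x_l-x_{l'})^2\prod_l(y-x_l),
\]
where $l,l'$ run over the support of the row. So the coefficient of $y^\rho$ in $G$ is a nonzero polynomial of bounded degree. It vanishes at $x_k$ when a good row $k$ has fewer than $\rho$ nonzero entries. Divide $G$ by the greatest common divisor in $\C[x]$ of its coefficients, and call the result $\Psi_I$. Almost all rows in $I$ are exact for $\Psi_I$.

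Now take for $I$ the initial interval, the final interval and a central interval. The first two cover $\{1,\dots,N\}$, because $2s\le N$. The third meets each of them in at least $\lfloor s/2\rfloor$ indices. When made monic in $y$, the three polynomials $\Psi_I$ have coefficients that are rational functions of bounded degree and agree at almost all nodes of the overlaps. Hence they are constant multiples of one polynomial $\Psi$.

By construction $\Psi$ has no factor in $x$ alone, and it is squarefree because it has an exact row. A factor in $y$ alone would put one node in the support of almost all rows, which the bandwidth forbids.
\end{proof}

The next lemma does not assume $2n\le N$. A column of $L$ is called exact for $\Psi$ if the corresponding row of $L^T$ is exact for $\Psi(y,x)$.

\begin{lemma}\label{coeff}
Suppose that almost all rows of $L$ are exact for a correspondence $\Psi$ of bounded degree. Then almost all rows are described by a pair $(\Psi,\alpha)$ satisfying \eqref{pearson} with $\deg R$ bounded. Moreover, $X$ and $Y$ have the same degree on each component of the curve, and almost all columns are exact.
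\end{lemma}

\begin{proof}
Put $\rho=\deg_y\Psi=\deg X$ and $e=\deg_x\Psi=\deg Y$. We may assume $\rho\ge1$. Write
\[
\frac{\Psi(x,t)-\Psi(x,y)}{t-y}=\sum_{j<\rho}\psi_j(x,y)\,t^j,
\]
and for $f\in U_{\rho-1}$ define the polynomial $G_f=\sum_j\psi_j(x,y)\,L(x^jf)$. If row $k$ is exact and $L_{kl}\neq0$, then
\begin{equation}\label{Gf}
G_f(x_k,x_l)=L_{kl}\,f(x_l)\,\Psi_y(x_k,x_l),
\end{equation}
where $\Psi_y=\partial\Psi/\partial y$. Indeed, at $(x,y)=(x_k,x_l)$ the difference quotient vanishes when $t$ is any other root of $\Psi(x_k,\cdot)$.

Put $\sigma=n-\rho(r+1)$, and choose distinct numbers $c_1,\dots,c_{2\sigma}$ that are not nodes. For $0\le i\le\sigma$, let $\pi_i=\prod_{j=i+1}^{i+\sigma}(x-c_j)$, and choose $h_i\ne0$ of degree at most $\rho r$ with $f_i=\pi_ih_i\in U_{\rho-1}$. For $i<\sigma$ consider
\[
W=(y-c_{i+\sigma+1})\,h_{i+1}(y)\,G_{f_i}-(y-c_{i+1})\,h_i(y)\,G_{f_{i+1}} .
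\]
By \eqref{Gf}, $W$ vanishes at all the points $(x_k,x_l)$ above. It has bounded degree in $y$ and degree at most $n-1+e$ in $x$. Since $N-n$ is large, Lemma \ref{divide} shows that $W$ vanishes on the curve. Therefore the meromorphic function
\[
\alpha=\frac{G_{f_i}}{f_i(y)\,\Psi_y}
\]
does not depend on $i$. By \eqref{Gf}, it describes every exact row whose support contains no zero of $h_0$, hence almost all rows.

Let $Z_i$ be the divisor of zeros of $\pi_i(y)$. We have
\[
\dv G_{f_i}\ge-(n-1+e)X-(\rho-1)Y,\qquad \dv\pi_i(y)=Z_i-\sigma Y,
\]
and $h_i(y)\Psi_y$ has a bounded number of zeros. So
\[
\dv\alpha\ge(n-1)(Y-X)-Z_i-R_i
\]
with $R_i$ effective of bounded degree. The supports of $Z_0$ and $Z_\sigma$ are disjoint. Hence \eqref{pearson} holds with $R=R_0+R_\sigma$.

Every component of the curve meets the fibre of $x$ over a described row, so $\alpha$ vanishes identically on no component. Taking degrees in \eqref{pearson}, and using that $n$ is large, we get $\deg Y\le\deg X$ on each component. In particular $e\le\rho$.

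On the other hand, the exact rows contain $\rho N-O(1)$ nonzero entries. At most $e$ of these lie in column $l$, since each gives a root of $\Psi(x,x_l)$. It follows that $e=\rho$, so the degrees agree on each component. It also follows that almost all columns contain exactly $e$ of these entries. The other rows contain a bounded number of nonzero entries, so almost all columns are exact.
\end{proof}

We can now remove the hypothesis of Lemma \ref{support}. Let $D$ be diagonal with entries $\prod_{l\ne k}(x_k-x_l)^{-1}$. By Lagrange interpolation, $DP_{N-n}$ is the annihilator of $P_n$. Hence $\delta_n(L)$ is the rank of the form $g^TDLf$ on $P_{N-n}\times P_n$, and
\[
\delta_{N-n}(D^{-1}L^TD)=\delta_n(L).
\]
If $2n>N$, apply Lemmas \ref{support} and \ref{coeff} to $D^{-1}L^TD$. Its exact columns are exact rows of $L$, once $x$ and $y$ are exchanged. So Lemma \ref{coeff} applies to $L$ in all cases.

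It remains to show that $\Psi$ is of lattice type. Let $\Omega$ be an algebraic closure of $\C(t)$. Join distinct $u,u'\in\Omega\setminus\C$ by an edge if $\Psi(u,u')\Psi(u',u)=0$. This graph is locally finite, and $\Aut(\Omega/\C)$ acts transitively on it. Let $\Gamma$ be the component of $t$, let $H$ be its stabilizer, and let $V(j)$ be the number of vertices in a ball of radius $j$.

\begin{lemma}\label{growth}
The graph $\Gamma$ is finite or has linear growth.
\end{lemma}

\begin{proof}
Let $i$ be the least integer with $4^i>3^ib$, and put $r_j=(3^j-1)/2$. We first show that
\begin{equation}\label{ball}
V(r_i)\le2br_i+1<4^i .
\end{equation}
The ball of radius $r_i$ about $t$ is stable under $\Aut(\Omega/\C(t))$. It is therefore the set of roots of a squarefree polynomial $\Theta(t,y)$ with coprime coefficients in $\C[t]$. This polynomial divides the product of $y-t$ and a bounded number of iterated resultants of $\Psi(x,y)\Psi(y,x)$, so its degree is bounded.

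Choose $k$ such that the leading coefficient and the discriminant of $\Theta$ do not vanish at $x_k$, and all rows and columns within distance $br_i$ of $k$ are exact. The specialization $t\mapsto x_k$ extends to a homomorphism into $\C$ of the $\C$-algebra generated by the ball, and it is injective on the ball. By exactness and induction, a vertex at distance $j$ from $t$ goes to a node $x_l$ with $|l-k|\le bj$. This proves \eqref{ball}.

If $\Gamma$ is infinite, then, being locally finite and vertex-transitive, it contains a bi-infinite geodesic $\ell$. Suppose that some vertex is at distance at least $3^{i-1}$ from $\ell$. For each $j<i$ there is then a vertex $u$ at distance exactly $3^j$ from $\ell$. Let $o\in\ell$ be nearest to $u$. The vertices $u$, $o$ and the two points of $\ell$ at distance $3^j$ from $o$ have mutual distances at least $3^j=2r_j+1$. The four balls of radius $r_j$ about them are disjoint and lie in the ball of radius $r_{j+1}$ about $o$. Thus $V(r_{j+1})\ge4V(r_j)$, which contradicts \eqref{ball}. Hence $\Gamma$ lies within a fixed distance of $\ell$, and its growth is linear.
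\end{proof}

Suppose that $\Gamma$ is infinite. We use Trofimov's theorem \cite[Theorem 1]{Trofimov}: the vertices of a connected, locally finite, vertex-transitive graph of polynomial growth have an automorphism-invariant partition into finite blocks, such that the automorphism group of the quotient graph is finitely generated, virtually nilpotent, and has finite vertex stabilizers.

By Lemma \ref{growth} this group has linear growth, so it is virtually $\Z$. It therefore has a finite normal subgroup with quotient $\Z$ or the infinite dihedral group $D_\infty$. Merge the blocks in each orbit of that subgroup. The action on the new blocks is the regular action of $\Z$, the regular action of $D_\infty$, or the usual action of $D_\infty$ on $\Z$. In each case the blocks form a bi-infinite path, which is preserved by $H$. If $\Gamma$ is finite, we regard it as a single block.

Let $\mathcal B$ be the block of $t$. The coefficients of $\prod_{u\in\mathcal B}(y-u)$ are fixed by $\Aut(\Omega/\C(t))$, so they lie in $\C(t)$. They are not all constant. By L\"uroth's theorem they generate a field $\C(s)$ with $s=\varphi(t)$. An element of $\Aut(\Omega/\C)$ fixes $s$ if and only if it preserves $\mathcal B$. Since $H$ is transitive on $\Gamma$, it follows that $\varphi$ is constant on each block and separates the blocks. If $\Gamma$ is finite, we are done, with chains of length zero.

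Otherwise let $s_+$ and $s_-$ be the values of $\varphi$ on the two blocks adjacent to $\mathcal B$ in the path. They are permuted by $\Aut(\Omega/\C(s))$, so $(y-s_+)(y-s_-)\in\C(s)[y]$. Clearing denominators gives a correspondence $\Phi(s,y)$ of degree two in $y$. By transitivity, $\Phi$ vanishes on the values of any two adjacent blocks, in either order. In particular $\Phi(s_\pm,s)=0$, so $\Phi(x,y)$ divides $\Phi(y,x)$. Thus $\Phi(y,x)=\pm\Phi(x,y)$, and the sign is $+$ because $\Phi(s,s)\ne0$.

So $\Phi$ is a biquadratic. Every root of $\Psi(t,y)$ lies in $\Gamma$, and the path of blocks supplies the required chain. This completes the proof of Theorem \ref{main}.

\section{Application to Pfaffian ensembles}

We first recall why the projections of Section 1 are the kernels of the ensembles; compare \cite{Widom,BS}. For a skew-symmetric matrix $E$ with principal submatrices $E_J$, the minor summation formula \cite{IW} reads
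\begin{equation}\label{msf}
\sum_{|J|=n}\Delta_J\Pf E_J=\Pf\Bigl(\sum_{k,l}x_k^iE_{kl}x_l^j\Bigr)_{0\le i,j<n}.
\end{equation}
Take $E=\diag(w_k)\,T$. For $T=\A$, the only nonzero entries of $E$ above the diagonal are $E_{k,k+1}=v_k$. For $T=-\A^{-1}$, they are $E_{kl}=u_ku_l$ with $k$ odd and $l$ even. The summands in \eqref{msf} are then the symplectic and the orthogonal weights, respectively.

Their sum is positive, so $\Pi_nT\Pi_n$ is invertible on $P_n$. Hence
\[
S=T(\Pi_nT\Pi_n)^{-1}\Pi_n
\]
is the projection onto $TP_n$ along $P_n^\perp$. Replacing $E$ by $gEg$ in \eqref{msf}, with $g=\diag(g_k)$, gives
\[
\Bigl(\mathbb E\prod_{k\in J}g_k\Bigr)^2=\det\bigl(\Pi_n\,gTgT^{-1}S\,|_{P_n}\bigr).
\]
Thus all statistics of the ensemble are expressed through $S$ and the explicit matrices $\A^{\pm1}$.

\begin{lemma}\label{rank}
Both $S_n^{(4)}-\Pi_n$ and $S_n^{(1)}-\Pi_n$ have rank $\delta_n(\A)$.
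\end{lemma}

\begin{proof}
Since $\Pi_nS=\Pi_n$, the image of $S-\Pi_n$ is $(1-\Pi_n)TP_n$, of dimension $\delta_n(T)$. Also $\A$ maps $P_n+\A^{-1}P_n$ isomorphically onto $P_n+\A P_n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{widom}]
Apply Theorem \ref{main} to $\A$, and write $\Phi$ for $\Psi$. This gives \eqref{weights} and $\deg_y\Phi=2$, and the converse follows from the second part of the theorem. If rows $k-1$, $k$, $k+1$ are exact, then $\Phi(y,x_k)$ vanishes at both roots of $\Phi(x_k,y)$. By Lemma \ref{divide}, $\Phi(y,x)=\pm\Phi(x,y)$. The sign is $+$ because $\Phi(x_k,x_k)\neq0$.

A smooth curve of bidegree $(2,2)$ is a torus $\C^*/p^{\Z}$. Consider the involution that exchanges the two points of each fibre of $x$, and the involution $(x,y)\mapsto(y,x)$. Both have fixed points, so we may write them as $z\mapsto1/z$ and $z\mapsto1/(qz)$. Then $x(z)$ has the form \eqref{thetaform} and $y(z)=x(qz)$. If $z_k$ is the point $(x_k,x_{k+1})$, then $(x_k,x_{k-1})$ is the point $1/z_k$, and $z_{k+1}=qz_k$.

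The divisors of $\vartheta(z)$ and $\vartheta(qz)$ are $X$ and $Y$, and $\vartheta(pz)=\vartheta(z)/(pz^2)$. So $\alpha_0(z)=\alpha(z)\bigl(\vartheta(z)/\vartheta(qz)\bigr)^{n-1}$ has at most $K$ poles modulo $p^\Z$ and satisfies $\alpha_0(pz)=q^{2n-2}\alpha_0(z)$. Factoring it into theta functions gives \eqref{thetaform}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{two}]
The biquadratics obtained at $n$ and $n'$ have the same roots over almost all nodes, so they are proportional. Let $\alpha$ and $\alpha'$ be the two functions. As $X$ and $Y$ have equal degree, \eqref{pearson} shows that $\dv\alpha-(n-1)(Y-X)$ is a difference of two effective divisors of degree at most $K$. The same holds for $\alpha'$ and $n'$.

On a component where $x$ has degree $d$, the quotient $\alpha'/\alpha$ thus has at most $d(n'-n)+2K$ poles. It equals $1$ at $d(N-2K)$ or more points. Hence $\alpha'=\alpha$, and the positive part of $(n'-n)(Y-X)$ has degree at most $2K$. This forces $X=Y$.

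Now \eqref{pearson} no longer involves $n$, which proves the assertions on the poles and the rank. A root of the coefficient of $y^2$ in $\Phi$ would give a pole of $y$ that is not a pole of $x$. So this coefficient is constant. By symmetry the coefficient of $y$ has degree at most one in $x$, and the recurrence follows.
\end{proof}

We now show that the rank-one phenomenon of \cite{AFNM,FL,FLSY} extends to the elliptic level. Let $q,s_1,\dots,s_6$ be generic subject to
\[
s_1\cdots s_6=q^{3-2n},\qquad s_1s_2=q^{1-N}.
\]
Put $z_k=s_1q^{k-1}$ and $x_k=x(z_k)$, with $x(z)$ as in \eqref{thetaform}. Define $\hat w_1=1$ and
\[
\frac{\hat w_{k+1}}{\hat w_k}
=q^{2n-1}\frac{\theta(q^2z_k^2)}{\theta(z_k^2)}
\prod_{j=1}^6\frac{\theta(s_jz_k)}{\theta(qz_k/s_j)},
\qquad
\alpha_0(z)=\frac{\theta(s_1z,\dots,s_5z)}{z\,\theta(z^2,\,qz/s_6)} .
\]
For $n=1$, $\hat w_k$ would be the summand of the Frenkel-Turaev sum \cite[Section 11.4]{GR}.

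\begin{theorem}\label{elliptic}
For the weights
\[
w_k=\hat w_k\,\vartheta(z_k)^{2n-2},\qquad
v_k=\hat w_k\,\alpha_0(z_k)\bigl(\vartheta(z_k)\vartheta(z_{k+1})\bigr)^{n-1}
\]
we have $\delta_n(\A)\le1$. Hence, whenever the kernels are defined, $S_n^{(4)}-\Pi_n$ and $S_n^{(1)}-\Pi_n$ have rank at most one.
\end{theorem}

\begin{proof}
The map $f\mapsto F=\vartheta^{n-1}f(x(z))$ identifies $P_n$ with the space $\mathcal V_n$ of holomorphic functions on $\C^*$ such that $F(1/z)=F(z)$ and $F(pz)=(pz^2)^{1-n}F(z)$. From $\theta(1/z)=\theta(pz)=-\theta(z)/z$ we get
\[
\frac{\hat w_{k+1}}{\hat w_k}=-\frac{\alpha_0(z_k)}{\alpha_0(1/z_{k+1})},
\qquad \alpha_0(pz)=q^{2n-2}\alpha_0(z).
\]
Also $\alpha_0(1/z_1)=\alpha_0(z_N)=0$. So, under this identification, $\A$ is the restriction to the points $z_k$ of the operator
\[
F\longmapsto\alpha_0(z)F(qz)+\alpha_0(1/z)F(z/q).
\]
Multiply the right side by $\chi(z)=\theta(s_6z^\pm/q)$. The product satisfies the functional equations of $\mathcal V_{n+1}$, and its only possible poles are simple ones where $z^2\in p^\Z$. A function satisfying these equations has even order at those points, so there is no pole. Thus $P_n+\A P_n$ lies in the restriction of $\chi^{-1}\mathcal V_{n+1}$, which has dimension at most $n+1$. The proof of Lemma \ref{rank} is valid for complex weights.
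\end{proof}

\begin{remark}
These weights include probability measures. Take $0<p<1$ and all of $q,\xi,\eta,s_j$ on the unit circle, with $s_1$ near $e^{\pi i/2}$, with $s_3,s_4,s_5$ near $e^{\pi i/4}$, and with $q$ sufficiently near $1$. Since $\theta(e^{2i\tau})$ is a positive multiple of $-ie^{i\tau}\sin\tau$, the nodes are increasing and the weights are positive, up to constant factors. Raising operators on $\mathcal V_n$ of the kind used above appear in the work of Rains \cite{Rains}, who also wrote certain elliptic Selberg integrals as Pfaffians \cite{RainsRec}.
\end{remark}

\section{Link to Gram Pfaffians of Askey-Wilson polynomials}

Let $p_0,\dots,p_{N-1}$ be the monic orthogonal polynomials for $w$, put $h_j=\langle p_j,p_j\rangle$, and set $p_N=0$. The simplest way for the rank to be at most one for every $n$ is that $\A$ raises degrees by at most one. This property singles out the Askey scheme.

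\begin{proposition}\label{leonard}
We have $\A P_j\subset P_{j+1}$ for all $j<N$ if and only if $\A=Dx-xD$ for an irreducible tridiagonal matrix $D$ having the $p_j$ as eigenvectors. In that case there are constants $\kappa_j$ such that
\begin{equation}\label{structure}
\A p_j=\kappa_jp_{j+1}-\kappa_{j-1}\frac{h_j}{h_{j-1}}\,p_{j-1}.
\end{equation}
\end{proposition}

\begin{proof}
The ``if'' part is clear. For the other direction, \eqref{structure} holds because $\A$ is skew-adjoint. Define $Dp_j=(\kappa_0+\dots+\kappa_{j-1})p_j$. The three-term recurrence gives $Dx-xD=\A$, that is, $(x_l-x_k)D_{kl}=\A_{kl}$. So $D$ is irreducible tridiagonal.
\end{proof}

Here $x$ and $D$ form a Leonard pair. By Leonard's theorem \cite{Leonard,Terwilliger}, the $p_j$ are therefore $q$-Racah polynomials or one of their limiting cases. The next theorem extends the formulas of \cite{AFNM,FL,FLSY} to all these families, by the method of \cite{AFNM}. Put $Q_{2j+1}=p_{2j+1}$ and
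\[
Q_{2j}=\sum_{i=0}^j\Bigl(\prod_{l=i+1}^j
\frac{\kappa_{2l-1}h_{2l}}{\kappa_{2l-2}h_{2l-1}}\Bigr)p_{2i}.
\]

\begin{theorem}\label{skew}
Assume \eqref{structure}, and let $n=2m<N$. The $Q_j$ are skew-orthogonal for the form $\langle\A f,g\rangle$, and
\begin{align}
\Pf\bigl(\langle\A x^i,x^j\rangle\bigr)_{0\le i,j<2m}
 &=\prod_{j=0}^{m-1}\kappa_{2j}h_{2j+1},\label{pf}\\
S_n^{(4)}f&=\Pi_nf-\frac{\kappa_{n-1}}{\kappa_{n-2}h_{n-1}}
 \langle Q_{n-2},f\rangle\,p_n,\label{S4}\\
S_n^{(1)}f&=\Pi_nf-\frac{\kappa_{n-1}}{h_{n-1}}
 \langle p_{n-1},f\rangle\,\A^{-1}p_n.\label{S1}
\end{align}
\end{theorem}

\begin{proof}
In the basis $p_j$ the form is tridiagonal, with entries $\kappa_jh_{j+1}$ above the diagonal. This gives \eqref{pf}, and then $\kappa_{2j}\ne0$ by \eqref{msf}. Telescoping \eqref{structure} gives $\A Q_{2j}=\kappa_{2j}p_{2j+1}$, which implies the skew-orthogonality.

Write $S_n^{(4)}f=\A g$ with $g\in P_n$, and let $\gamma$ be the coefficient of $p_{n-1}$ in $g$. Then $\A g=\Pi_nf+\gamma\kappa_{n-1}p_n$. Pairing with $Q_{n-2}$ gives $\langle Q_{n-2},f\rangle=-\gamma\kappa_{n-2}h_{n-1}$, and \eqref{S4} follows.

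Finally, $\A$ maps the span of $p_{n+1},p_{n+3},\dots,p_{N-1}$ bijectively onto that of $p_n,p_{n+2},\dots,p_{N-2}$. So $\A^{-1}p_n\in P_n^\perp$. The right side of \eqref{S1} therefore differs from $f$ by an element of $P_n^\perp$, and $\A$ maps it into $P_n$. This proves \eqref{S1}.
\end{proof}

The skew-orthogonality, \eqref{pf} and \eqref{S4} hold with the same proof for any orthogonality functional on $\C[x]$ with \eqref{structure} and $\kappa_{2j}\ne0$. From now on, let $\LL$ be the Askey-Wilson functional with generic parameters $a,b,c,d$ and $\LL(1)=1$. We write $x=(z+1/z)/2$ and $f[z]=f(x)$. By \cite{AW}, the monic polynomials have
\[
h_j=\frac{(q,ab,ac,ad,bc,bd,cd;q)_j}{4^j\,(abcdq^{j-1};q)_j\,(abcd;q)_{2j}},
\]
and they are eigenfunctions of the Askey-Wilson second-order operator $D$ with eigenvalues $(q^{-j}-1)(1-abcdq^{j-1})$. The operator $\A=q(Dx-xD)/(1-q)$ is
\[
(\A f)[z]=\alpha(z)f[qz]+\alpha(1/z)f[z/q],\qquad
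\alpha(z)=\frac{(az,bz,cz,dz;q)_1}{2z(1-z^2)} .
\]
It satisfies \eqref{structure} with $\kappa_j=q^{-j}(1-abcdq^{2j})$; this is Koornwinder's structure relation \cite{Koornwinder}. Hence the $Q_j$ are the skew-orthogonal Askey-Wilson polynomials, and \eqref{pf} gives a Pfaffian companion of the Gram determinant in \cite{Wilson,GITZ}.

\begin{cor}\label{awpf}
For $m\ge1$,
\[
\Pf\bigl(\LL(x^j\A x^i)\bigr)_{0\le i,j<2m}
=\prod_{j=0}^{m-1}
\frac{q^{-2j}\,(q,ab,ac,ad,bc,bd,cd;q)_{2j+1}}
{4^{2j+1}\,(abcdq^{2j};q)_{2j}\,(abcd;q)_{4j+2}} .
\]
\end{cor}

\begin{remark}
Let $b=aq$ and $\phi_i=(bz,b/z;q)_i$. Write $\mu(a,b)=\LL(x)=(e_1-e_3)/(2-2e_4)$, where the $e_k$ are the elementary symmetric functions of $a,b,c,d$. Then
\[
\A\phi_i=(1-abcdq^{2i})\,(az,a/z;q)_i\,\bigl(x-\mu(aq^i,bq^i)\bigr).
\]
Multiplying the weight by $(az,a/z;q)_i\,\phi_j$ replaces $(a,b)$ by $(aq^i,bq^j)$, with the normalization computed in \cite[Section 4]{GITZ}. This gives
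\begin{multline*}
\LL(\phi_j\A\phi_i)=\frac b2\,(ac,ad,cd;q)_1\,(bc,bd;q)_i\,(bc,bd;q)_j\\
\times(q^j-q^i)\,\frac{(ab;q)_{i+j}}{(abcd;q)_{i+j+1}} .
\end{multline*}
The leading coefficient of $\phi_i$ is $(-2b)^iq^{\binom i2}$. So Corollary \ref{awpf} reduces to
\begin{multline*}
\Pf\Bigl((q^i-q^j)\frac{(ab;q)_{i+j}}{(abcdq;q)_{i+j}}\Bigr)_{0\le i,j<2m}\\
=\prod_{j=0}^{m-1}
\frac{(ab)^{2j}q^{4j^2}\,(q,ab;q)_{2j+1}\,(cdq;q)_{2j}}
{(abcdq^{2j};q)_{2j}\,(abcdq;q)_{4j+1}} .
\end{multline*}
After renaming the parameters, this is the Pfaffian of Ishikawa, Tagawa and Zeng \cite{ITZ} that is reproved in \cite{GITZ}. No separate argument is needed for its sign.
\end{remark}

\end{document}
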